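\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Once-Reinforced Random Walk on the Strip of Width Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{once-reinforced random walk} an edge has weight $1$ until it is first crossed, and weight $\beta\ge1$ from then on. The walk is known to be recurrent for every $\beta$ on $\Z$ and on the ladder $\Z\times\{1,2\}$. On wider strips, recurrence has been known only when $\beta$ is close to $1$ or large. We settle the first open case by showing that the walk on $\Z\times\{1,2,3\}$ is recurrent for every $\beta\ge1$. The proof follows the voltage at the position of the walker in a changing electrical network, in which the uncrossed edges get less than their true weight. The errors caused by changes in the network are bounded by counting spanning trees.
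\end{abstract}

\section{Introduction}

A cow is let out of her barn into an endless strip of tall grass between two fences. She wanders at random, but trampled grass is easier to walk on, and she is $\beta$ times more likely to take a path she has used before than a fresh one. Will she keep coming back to the barn?

A taste for old paths ought to keep her near home, and if the strip is one or two lanes wide then it does. With three lanes there is room for doubt. Each stretch of the field is first crossed, in one of the lanes, on the way out. But the other two lanes may be first crossed on the way back, and then her reluctance to enter fresh grass holds her back twice on the way home and only once on the way out. We show that she comes home anyway.

\begin{theorem}\label{thm:main}
For every $\beta\ge1$, once-reinforced random walk on $\Z\times\{1,2,3\}$ is recurrent. Moreover, there are $c,C>0$, depending only on $\beta$, such that the first excursion of the walk from its starting column reaches distance $N$ with probability at most $CN^{-c}$.
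\end{theorem}

The question for general width goes back to Sellke \cite{Sel}. Our proof does not cover width four or more, and those cases remain open (see Section~\ref{sec:open}).

We construct a martingale which is large whenever the walk reaches a distant column, whichever way it took to get there. The martingale is the voltage at the position of the walker, corrected each time an edge is crossed for the first time. Three things keep the corrections small. The network is cut off at the rightmost visited column, and the current is fed evenly into that column, so every advance to a new column gives a definite gain. The uncrossed edges get a fraction, between $\frac12$ and $\frac34$, of their true relative weight, which centres the correction at every other first crossing. Finally, the loss at such a crossing is bounded in terms of the effective resistance of the edge, and a count of spanning trees shows that these resistances cannot all be large.

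\textbf{Related works:} Once-reinforced random walk (ORRW) was introduced by Davis \cite{Dav}, who proved that it is recurrent on $\Z$. Sellke \cite{Sel} proved recurrence on $\Z\times\{1,2\}$ for all $\beta\ge 1$, and on $\Z\times\{1,\dots,n\}$ when $(\beta-1)(n-2)<1$. For $n=3$ this is the range $\beta<2$. Vervoort \cite{Ver} proved recurrence on strips for large $\beta$, and Kious, Schapira and Singh \cite{KSS} proved it on $\Z\times\Gamma$, for any finite connected graph $\Gamma$, when $\beta$ is large enough in terms of $\Gamma$. Theorem~\ref{thm:main} closes the gap between the two regimes for $n=3$.

On trees the critical value of $\beta$ was found by Collevecchio, Kious and Sidoravicius \cite{CKS}. On $\Z^d$, transience for $\beta$ close to $1$ is due to Elboim and Kozma \cite{EK} for $d\ge6$ and to Collevecchio and Tarr\`es \cite{CT} for $d\ge4$. Bou-Rabee and Peres \cite{BP} proved a lower bound on the range for all $\beta$, and list recurrence on $\Z^2$ as an open problem.

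The idea of evaluating, at the position of the walker, a harmonic function that changes with the environment is not new. Versions of it appear in \cite{Dav} and \cite{Ver}. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} develop it for general changing conductances on $\N$ and on trees, under the name \emph{potential sequence}. On those graphs, increasing the conductances can only lower the potential, and one gets a supermartingale. In the presence of cycles the potential may move either way, and most of our work goes into bounding the moves in the wrong direction.

\textbf{Structure of the paper:} Section~\ref{sec:defs} has the definitions and the facts about networks that we use. Section~\ref{sec:examples} gives a criterion for recurrence, and shows how far Sellke's martingale goes. In Section~\ref{sec:potential} we define our martingale, in Section~\ref{sec:steps} we estimate a single first crossing, and in Section~\ref{sec:proof} we add up the estimates and prove Theorem~\ref{thm:main}. Open problems are in Section~\ref{sec:open}. Two elementary calculations are left to the appendix.

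\section{Definitions}\label{sec:defs}

The \emph{strip of width $n$} is the graph $\Z\times\{1,\dots,n\}$ with nearest neighbour edges. We call $\{k\}\times\{1,\dots,n\}$ \emph{column $k$} and $\Z\times\{j\}$ \emph{row $j$}. Edges inside a row are \emph{horizontal}, and edges inside a column are \emph{rungs}.

\begin{definition}
\emph{ORRW} with parameter $\beta\ge1$ is the following process $X_0,X_1,\dots$, started at a vertex of column $0$. At time $t$ an edge is \emph{old} if the walk has already crossed it, in either direction, and \emph{new} otherwise. Old edges have weight $\beta$ and new edges have weight $1$. Given the past, the walk leaves $X_t$ along an edge chosen with probability proportional to its weight.
\end{definition}

\begin{definition}
The walk is \emph{recurrent} if almost surely each vertex is visited infinitely often.
\end{definition}

All transition probabilities are at least $1/(4\beta)$. So the walk almost surely leaves every finite set, and if it visits column $0$ infinitely often then it almost surely visits every vertex infinitely often.

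\begin{definition}
A \emph{history of extent $L$} is a possible initial segment of the walk which ends in a column $k\ge1$, and whose rightmost column is $L$. When we condition on a history we restart the clock at $0$, keeping the old edges old. We then write $\tau_k$ for the hitting time of column $k$.
\end{definition}

We use the following standard facts about finite connected networks, see \cite{LP}. One vertex, the \emph{ground}, is held at voltage $0$. The Green function $G$ is the inverse of the Laplacian matrix with the row and column of the ground removed. It is symmetric and positive definite. If a current $f(x)$ is injected at each vertex $x$, then the voltage is $Gf$ and the energy of the current flow is $\ip{f}{Gf}$.
\begin{enumerate}
\item \emph{Thomson's principle:} The current flow has the least energy among all flows with the same sources. In particular, raising conductances can only lower energies and effective resistances (Rayleigh monotonicity).
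\item \emph{Maximum principle:} If a unit current enters at $v$ and leaves at $u$, then all voltages lie between those of $u$ and $v$.
\item \emph{Matrix-tree theorem:} $\det G^{-1}$ is the sum, over all spanning trees, of the product of the conductances of their edges. We call it the \emph{tree count} of the network.
\end{enumerate}
By the \emph{effective resistance of an edge} we mean the effective resistance between its endpoints, with the edge itself present. The letter $C$ denotes constants that depend only on $\beta$ and the width, and may change from line to line.

\section{A criterion and two examples}\label{sec:examples}

The following lemma reduces recurrence to an inequality about individual paths. It holds for any width.

\begin{lem}\label{lem:criterion}
Suppose that there are $\eta,C>0$ with the following property. Given any history of extent $L$, there is a martingale $M_t$ with $M_0=0$ such that for every $N>L$,
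\begin{enumerate}
\item[(i)] $M_t\ge -CN$ for all $t\le\tau_0\wedge\tau_N$;
\item[(ii)] $M_{\tau_N}\ge\eta N-CL$ on the event $\{\tau_N<\tau_0\}$.
\end{enumerate}
Then both conclusions of Theorem~\ref{thm:main} hold.
\end{lem}

\begin{proof}
Fix an integer $A\ge\max\{2,2C/\eta\}$ and take $N=AL$. Let $p$ be the conditional probability that $\tau_N<\tau_0$. The time $\tau=\tau_0\wedge\tau_N$ is almost surely finite. By (i) and Fatou's lemma $\E M_\tau\le0$, so
\[
0\ge p\,\frac{\eta N}{2}-(1-p)CN .
\]
Thus $p\le p_0:=2C/(2C+\eta)<1$. On reaching column $AL$ the walk has a history of extent $AL$, and we may repeat the argument. Hence, given any history of extent $L$,
\[
\P(\tau_{A^iL}<\tau_0)\le p_0^{\,i}\qquad\text{for all } i\ge 1.
\]
So every excursion to the right of column $0$ is almost surely finite. By symmetry the same holds on the left, and the walk is recurrent. Taking $L=1$ gives the bound on the first excursion.
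\end{proof}

The first example is Sellke's result \cite{Sel}, with his martingale.

\begin{example}\label{ex:sellke}
On the strip of width $n\ge2$, the hypothesis of Lemma~\ref{lem:criterion} holds if $(\beta-1)(n-2)<1$.
\end{example}

\begin{proof}
Let $M$ change by the horizontal displacement of the walk when it crosses an old edge, and by $\beta$ times that displacement when it crosses a new edge. Weight times increment is $\beta$ for the step to the right and $-\beta$ for the step to the left, so $M$ is a martingale. Its value is the total horizontal displacement, plus $\beta-1$ times the number of first crossings to the right, minus $\beta-1$ times the number of first crossings to the left.

For $k\ge L$, the first edge to be crossed between columns $k$ and $k+1$ is crossed to the right. So these $n$ edges contribute at least $-(\beta-1)(n-2)$ to the first crossing terms. This gives (i), and (ii) with $\eta=1-(\beta-1)(n-2)$.
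\end{proof}

The range of $\beta$ cannot be improved by looking more closely at the paths.

\begin{example}
Let $n=3$. Consider the path which runs along row $2$ from column $1$ to column $N-1$, returns to column $1$ along row $1$, runs along row $2$ again, returns along row $3$, and then runs along row $2$ to column $N$. On this path the martingale of Example~\ref{ex:sellke} has $M_{\tau_N}=(2-\beta)N+O(1)$, so (ii) fails for $\beta\ge2$.
\end{example}

\section{The potential}\label{sec:potential}

From here to the end of Section~\ref{sec:proof} the width is $3$ and $\beta\ge2$. Choose $s\in(0,\frac38)$ such that
\begin{equation}\label{eq:s}
\beta=\frac{\gamma}{s},\qquad\text{where}\quad \gamma=\frac{6+11s}{12+5s},
\qquad\text{and put}\quad \kappa=1-\gamma=\frac{6(1-s)}{12+5s}.
\end{equation}
This is possible because $\gamma/s$ tends to infinity as $s\to0$ and equals $72/37<2$ at $s=\frac38$.

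Fix a history of extent $L$. Let $L_t$ be the rightmost column visited by time $t$, the history included.

\begin{definition}
The network $\cN_t$ consists of columns $0,\dots,L_t$, with column $0$ glued into a single vertex, the ground. Old edges have conductance $1/s$ and new edges have conductance $1$. The \emph{potential} $h_t$ is the voltage in $\cN_t$ when a current of $\frac13$ is injected at each vertex of column $L_t$.
\end{definition}

Note that $h_t\ge0$. The ratio of the two conductances is $1/s=\beta/\gamma$ rather than $\beta$, and we make up for this in the increments of the martingale. If $t<\tau_0$ and the walk steps from $X_t=u$ to $X_{t+1}=v$, let
\[
M_{t+1}-M_t=
\begin{cases}
h_t(v)-h_t(u) & \text{if $uv$ is old,}\\
\gamma\,\big(h_t(v)-h_t(u)\big) & \text{if $uv$ is a new edge of $\cN_t$,}\\
\gamma/3 & \text{if $v$ is in column $L_t+1$.}
\end{cases}
\]
We set $M_0=0$ and stop $M$ at $\tau_0$. A step of the second kind is called an \emph{inner step}, and a step of the third kind an \emph{advance}.

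\begin{lem}
$M$ is a martingale.
\end{lem}

\begin{proof}
Since $\beta=\gamma/s$, the sum of weight times increment over the edges at $u$ equals $\gamma$ times
\[
\sum_{uv\text{ old}}\frac{h_t(v)-h_t(u)}{s}+\sum_{uv\text{ new in }\cN_t}\big(h_t(v)-h_t(u)\big)+\frac13\mathbf 1_{\{u\text{ is in column }L_t\}} .
\]
This vanishes by Kirchhoff's node law. Each $M_t$ takes finitely many values, so it is integrable.
\end{proof}

Define the \emph{gain} of a step by
\[
g_t=(M_{t+1}-M_t)-\big(h_{t+1}(X_{t+1})-h_t(X_t)\big),
\]
so that for $t\le\tau_0$
\begin{equation}\label{eq:M}
M_t=h_t(X_t)-h_0(X_0)+\sum_{i<t}g_i .
\end{equation}
A step along an old edge does not change the network, and its gain is $0$. To estimate the other gains we compare $\cN_t$ with the network $U_m$, which consists of columns $0,\dots,m$, with column $0$ glued as before and all conductances equal to $1$.

Call $f\in\R^3$ \emph{balanced} if $f_1+f_2+f_3=0$. For such $f$ write
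\[
f_-=f_1-f_3,\qquad f_+=f_1+f_3,\qquad \|f\|_*^2=0.31f_-^2+0.396f_+^2 .
\]

\begin{lem}\label{lem:unit}
There is a constant $k_0$ such that the following hold for all $m\ge1$.
\begin{enumerate}
\item[(a)] If $G$ is the Green function of $U_m$ restricted to column $m$, then $\ip{f}{Gf}\le\|f\|_*^2$ for every balanced $f$.
\item[(b)] Every edge of $U_m$ has effective resistance at most $12/17$.
\item[(c)] Every edge of $U_m$ to the right of column $k_0$ has effective resistance at least $11/20$.
\item[(d)] The tree count of $U_m$ is at most $12.55^{\,m}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Laplacian of a single column has orthonormal eigenvectors
\[
\tfrac1{\sqrt3}(1,1,1),\qquad \tfrac1{\sqrt2}(1,0,-1),\qquad \tfrac1{\sqrt6}(1,-2,1),
\]
with eigenvalues $\lambda=0,1,3$. In this basis the Laplacian of $U_m$ splits into three blocks. Block $\lambda$ is the Laplacian of the path $0,1,\dots,m$ with unit conductances, grounded at $0$, in which each of $1,\dots,m$ is also joined to the ground by a conductance $\lambda$. Let $z_\lambda(m)$ be the resistance between $m$ and the ground in this block. Then
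\[
z_\lambda(0)=0,\qquad \frac1{z_\lambda(m)}=\lambda+\frac1{1+z_\lambda(m-1)} .
\]
For $\lambda>0$ this sequence increases to the positive root $z_\lambda$ of $\lambda z(1+z)=1$, that is, to
\[
z_1=\frac{\sqrt5-1}{2}=0.61803\ldots,\qquad z_3=\frac{\sqrt{21}-3}{6}=0.26376\ldots
\]

(a) Expanding $f$ in the eigenvectors gives $\ip{f}{Gf}=\frac12z_1(m)f_-^2+\frac32z_3(m)f_+^2$. We have $\frac12z_1<0.3091$ and $\frac32z_3<0.3957$.

(b) Deleting columns on the right raises resistances, so we may assume that the edge has an endpoint in column $m$. A rung then has effective resistance at most $\frac12z_1+\frac32z_3<0.705$. The effective resistance of a horizontal edge is an average of those of the corresponding edge in the three blocks. The weights are $(\frac13,\frac12,\frac16)$ in rows $1$ and $3$, and $(\frac13,0,\frac23)$ in row $2$. In block $0$ the value is $1$. In block $\lambda>0$ the edge is in parallel with a resistance of at most $z_\lambda+1/\lambda$, which gives less than $0.6181$ for $\lambda=1$ and less than $0.3739$ for $\lambda=3$. Both averages are less than $0.705<12/17$.

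(c) The effective resistance of an edge in $U_m$ is at least its limit as $m\to\infty$. As the edge moves to the right, these limits converge to the values for the two-sided strip. There, in block $\lambda>0$, an edge has effective resistance $2z_\lambda/(1+2z_\lambda)$ and a vertex has resistance $(\lambda^2+4\lambda)^{-1/2}$ to the ground. This gives $0.667\ldots$ for horizontal edges in rows $1$ and $3$, $0.563\ldots$ in row $2$, and $\frac1{2\sqrt5}+\frac3{2\sqrt{21}}=0.5509\ldots$ for rungs. All three exceed $11/20$.

(d) Passing from $m-1$ to $m$ multiplies the determinant of block $\lambda$ by $1+\lambda(1+z_\lambda(m-1))$. The product of the three factors is at most $(2+z_1)(4+3z_3)=12.543\ldots$
\end{proof}

All conductances of $\cN_t$ are at least $1$, so (a) and (b) hold for $\cN_t$ as well.

\section{First crossings}\label{sec:steps}

In this section we consider one step, from $u$ to $v$, and write $h$ and $h'$ for the potentials before and after it. For a new edge $e$ whose effective resistance in the current network is $R$, put
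\[
\rho(e)=s+(1-s)R .
\]
By Lemma~\ref{lem:unit}(b),
\begin{equation}\label{eq:rho+}
s\le\rho(e)\le\rho_+:=\frac{12+5s}{17}.
\end{equation}

\begin{lem}\label{lem:inner}
The gain of an inner step along $e$ is at least $-\dfrac{\kappa^2}{4(1-s)}\,\rho(e)$.
\end{lem}

\begin{proof}
Work in the network before the step. Let $\varphi$ be the voltage, equal to $0$ at the ground, when a unit current enters at $v$ and leaves at $u$. Then $R=\varphi(v)-\varphi(u)$. Put $V=h(v)-h(u)$. By the symmetry of the Green function, $V$ is the average of $\varphi$ over the rightmost column. The maximum principle therefore gives
\[
b:=\varphi(v)-V\in[0,R].
\]

The step raises the conductance of $e$ by $d=1/s-1$. This is a rank one change of the Laplacian, and the Sherman--Morrison formula gives
\[
h'=h-cV\varphi,\qquad\text{where}\quad c=\frac{d}{1+dR}=\frac{1-s}{\rho(e)} .
\]
So the gain is
\[
\gamma V-\big(h'(v)-h(u)\big)=\gamma V-V+cV\varphi(v)=cV^2+(cb-\kappa)V .
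\]
The quantity $cR$ is increasing in $R$, and $R\le12/17$. Hence
\[
0\le cb\le cR\le\frac{12(1-s)}{12+5s}=2\kappa .
\]
This is the reason for the choice of $\gamma$ in \eqref{eq:s}. It follows that $|cb-\kappa|\le\kappa$, and the gain is at least $cV^2-\kappa|V|\ge-\kappa^2/(4c)$.
\end{proof}

For advances we need the constants
\[
\Lambda_1=\Lambda_3=0.298+0.37s,\qquad \Lambda_2=0.265+0.43s .
\]

\begin{lem}\label{lem:advance}
The gain of an advance in row $j$ is at least $\dfrac{\gamma-s}{3}-\dfrac{\Lambda_j}{4}$.
\end{lem}

\begin{proof}
Let $G$ be the Green function of the network before the step, restricted to the column of $u$, and let $\sigma=(\frac13,\frac13,\frac13)$. Thus $h(u)=(G\sigma)_j$. The step adds a column to the network, with three horizontal edges and two rungs. The edge $uv$ has resistance $s$ and the other four have resistance $1$.

In the enlarged network the currents flowing to the left through the three added horizontal edges form a vector $\sigma+f$, where $f$ is balanced. The two added rungs carry currents of sizes $|f_1|$ and $|f_3|$. Inside the earlier network the flow is the current flow with sources $\sigma+f$. So the total energy is
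\[
\mathcal E(f)=\ip{\sigma+f}{G(\sigma+f)}+|\sigma+f|^2-(1-s)\big(\tfrac13+f_j\big)^2+f_1^2+f_3^2 .
\]
Any other balanced vector defines, in the same way, a flow with the same sources. By Thomson's principle $x\mapsto\mathcal E(xf)$ is minimal at $x=1$, and differentiating gives
\begin{equation}\label{eq:stationary}
\ip{\sigma}{Gf}+\ip{f}{Gf}-\frac{1-s}{3}f_j+q(f)=0,
\end{equation}
where
\[
q(f)=|f|^2+f_1^2+f_3^2-(1-s)f_j^2=f_-^2+2f_+^2-(1-s)f_j^2 .
\]

By Ohm's law $h'(v)-h'(u)=s(\frac13+f_j)$, and $h'(u)-h(u)=(Gf)_j$. Let $w=e_j-\sigma$, where $e_j$ is the $j$th unit vector. Then $w$ is balanced, and $(Gf)_j=\ip{w}{Gf}+\ip{\sigma}{Gf}$. Eliminating $\ip{\sigma}{Gf}$ by \eqref{eq:stationary} we get
\[
h'(v)-h(u)=\frac s3+\frac{1+2s}{3}f_j-q(f)+\ip{w-f}{Gf}.
\]
Here $G$ is applied only to balanced vectors, so we can bound it without knowing which edges are old. Indeed, by Lemma~\ref{lem:unit}(a),
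\[
12\ip{w-f}{Gf}=\ip{w+2f}{G(w+2f)}-\ip{w-4f}{G(w-4f)}\le\|w+2f\|_*^2 .
\]
The gain $\gamma/3-(h'(v)-h(u))$ is therefore at least $(\gamma-s)/3-H_j(f)$, where
\begin{equation}\label{eq:H}
H_j(f)=\frac{1+2s}{3}f_j-q(f)+\frac1{12}\|w+2f\|_*^2 .
\end{equation}
This is an explicit quadratic polynomial in the two variables $f_-$ and $f_+$. By Lemma~\ref{lem:A1} in the appendix, it is at most $\Lambda_j/4$.
\end{proof}

\section{ORRW on $\Z\times\{1,2,3\}$}\label{sec:proof}

For every advance there may be four inner steps, and if all four had $\rho(e)=\rho_+$ then, for large $\beta$, their losses could outweigh its gain. The next lemma says that on average only about two of them can be that bad. Put
\[
\rho_-=\frac{20s}{9+11s},\qquad a_1=a_3=2.01+0.81s,\qquad a_2=2.122+0.81s .
\]
Note that $\rho_-<\rho_+$, since $\rho_-\le\frac47$ for $s\le\frac38$.

\begin{lem}\label{lem:trees}
Let $N>L$ and suppose that $\tau_N<\tau_0$. Let $j(k)$ be the row in which the walk advances to column $k$. Then
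\[
\sum_{e}\rho(e)\le(\rho_++\rho_-)\sum_{k=L+1}^{N}a_{j(k)}+CL ,
\]
where the sum on the left is over the inner steps up to time $\tau_N$, and $\rho(e)$ is evaluated just before the step along $e$.
\end{lem}

\begin{proof}
At time $\tau_N$ take the remaining new edges of $\cN_{\tau_N}$ and raise their conductances to $1/s$ one at a time, evaluating $\rho(e)$ just before each change. Let $I$ consist of these edges together with those of the inner steps. It is enough to bound $\sum_{e\in I}\rho(e)$. The final network has $5N$ edges, of which $N-L$ were crossed by advances and at most $5L$ were old at time $0$. So $|I|$ differs from $4(N-L)$ by at most $5L$.

We follow the tree count, which is at least $1$ at time $0$. Raising the conductance of $e\in I$ multiplies it by $1+(1/s-1)R=\rho(e)/s$. Next consider an advance in row $j$. A spanning tree of the earlier network can be extended by three of the five added edges, one of which is the edge just crossed. This can be done in $\nu_j$ ways, where $\nu_1=\nu_3=5$ and $\nu_2=4$. So an advance multiplies the tree count by at least $\nu_j/s$. At the end all conductances equal $1/s$ and a spanning tree has $3N$ edges, so by Lemma~\ref{lem:unit}(d) the tree count is at most $(12.55/s^3)^N$. Taking logarithms,
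\begin{equation}\label{eq:logs}
\sum_{e\in I}\log\rho(e)\le\sum_{k=L+1}^N\log\frac{12.55\,s^2}{\nu_{j(k)}}+CL .
\end{equation}

Let $e\in I$ lie to the right of column $k_0$. With unit conductances, Lemma~\ref{lem:unit}(c) says that the rest of the network has effective conductance at most $9/11$ between the endpoints of $e$. With our conductances it has at most $9/(11s)$. Hence $R\ge11s/(9+11s)$, which means that $\rho(e)\ge\rho_-$.

The exponential function lies below its chords. So for $\rho\in[\rho_-,\rho_+]$,
\begin{equation}\label{eq:chord}
\rho\le\frac{\rho_++\rho_-}{2}+\mu\log\frac{\rho}{\sqrt{\rho_+\rho_-}},\qquad\text{where}\quad
0<\mu=\frac{\rho_+-\rho_-}{\log(\rho_+/\rho_-)}\le\frac{\rho_++\rho_-}{2}.
\end{equation}
The last inequality is the one between the logarithmic and arithmetic means. At most $5(k_0+1)$ edges of $I$ are not to the right of column $k_0$, and for each of them \eqref{eq:chord} holds up to an additive constant, by \eqref{eq:rho+}. Summing over $I$ and using \eqref{eq:logs},
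\[
\sum_{e\in I}\rho(e)\le\sum_{k=L+1}^N\Big(2(\rho_++\rho_-)+\mu\log r_{j(k)}\Big)+CL,
\qquad\text{where}\quad r_j=\frac{12.55}{\nu_j}\Big(\frac{s}{\rho_+\rho_-}\Big)^2 .
\]
Finally,
\[
\frac{s}{\rho_+\rho_-}=\frac{51}{80}\cdot\frac{1+11s/9}{1+5s/12}\le\frac{51}{80}\Big(1+\frac{29s}{36}\Big)\le\frac{51}{80}\,e^{0.81s},
\]
and $12.55\,(51/80)^2<5.1005$. Since $\frac12\log(5.1005/5)<0.01$ and $\frac12\log(5.1005/4)<0.122$, we have $\log r_j\le2(a_j-2)$. Together with the bound on $\mu$ this gives $\mu\log r_j\le(\rho_++\rho_-)(a_j-2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:sellke} we may assume that $\beta\ge2$. We check the two conditions of Lemma~\ref{lem:criterion} for the martingale of Section~\ref{sec:potential}.

The total current in $\cN_t$ is $1$, so no edge carries more than a unit of current. All conductances are at least $1$, so $h_t$ changes by at most $1$ along any edge. In particular $h_0(X_0)\le L$.

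Up to time $\tau_0\wedge\tau_N$ there are at most $5N$ first crossings. By Lemmas~\ref{lem:inner} and~\ref{lem:advance}, each of them has gain at least $-1$. Since $h_t\ge0$, equation \eqref{eq:M} gives $M_t\ge-6N$, which is (i).

Now suppose that $\tau_N<\tau_0$. The average of $h_{\tau_N}$ over column $N$ is the energy of the current flow. A unit of current passes between any two consecutive columns, through three edges of resistance at least $s$, and this takes energy at least $s/3$. Hence
\[
h_{\tau_N}(X_{\tau_N})\ge\frac{sN}{3}-2 .
\]
Put
\begin{equation}\label{eq:T}
T=\frac{\kappa^2(\rho_++\rho_-)}{1-s}.
\end{equation}
By \eqref{eq:M} and Lemmas~\ref{lem:inner}, \ref{lem:advance} and~\ref{lem:trees},
\begin{align*}
M_{\tau_N}&\ge\frac{sN}{3}+\sum_{k=L+1}^N\Big(\frac{\gamma-s}{3}-\frac{\Lambda_{j(k)}}{4}-\frac{a_{j(k)}T}{4}\Big)-CL\\
&\ge\frac14\sum_{k=L+1}^N\Big(\frac{4\gamma}{3}-\Lambda_{j(k)}-a_{j(k)}T\Big)-CL .
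\end{align*}
By Lemma~\ref{lem:A2} in the appendix, every term of the last sum is at least $0.006$. So (ii) holds with $\eta=0.001$.
\end{proof}

\section{A conjecture and two questions}\label{sec:open}

The problem left open by \cite{Sel} is still open for larger widths.

\begin{conjecture}
For every $n\ge4$ and every $\beta\ge1$, ORRW on $\Z\times\{1,\dots,n\}$ is recurrent.
\end{conjecture}

Our estimates have little to spare. At width $n$ the term $\gamma/3$ in the gain of an advance becomes $\gamma/n$, while the number of costly inner steps per column grows from about $2$ to about $n-1$. On the other hand, the estimates hold for every order in which the edges might be crossed. They do not even use the fact that the old edges form a connected set, which should make advances more profitable and inner steps cheaper.

\begin{question}
For which widths $n$ can the conductances in Section~\ref{sec:potential} be chosen, for each $\beta\ge 1$, so that the resulting martingale satisfies condition (ii) of Lemma~\ref{lem:criterion} on every path?
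\end{question}

The definition of the walk also makes sense for $0<\beta<1$, when old edges are avoided. At width three the martingale of Example~\ref{ex:sellke} gives recurrence for $\frac23<\beta<1$. Lemma~\ref{lem:inner} does not carry over, since conductances then decrease and the term $cV^2$ changes sign.

\begin{question}
Is ORRW on $\Z\times\{1,2,3\}$ recurrent for all $0<\beta\le\frac23$?
\end{question}

\appendix
\section*{Appendix: two calculations}
\setcounter{section}{1}
\setcounter{theorem}{0}

Throughout, $0\le s\le\frac38$.

\begin{lem}\label{lem:A1}
The polynomial $H_j$ of \eqref{eq:H} satisfies $4H_j(f)\le\Lambda_j$ for every balanced $f$.
\end{lem}

\begin{proof}
Write $m=f_-$, $p=f_+$ and $y=f_j$. Then
\[
H_j=\frac{1+2s}{3}\,y+(1-s)y^2-m^2-2p^2+\frac{0.31(w_-+2m)^2+0.396(w_++2p)^2}{12}.
\]

For $j=2$ we have $w_-=0$, $w_+=-\frac23$ and $p=-y$. The terms containing $m$ add up to $-\frac{269}{300}m^2\le0$, so
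\[
H_2\le\frac{11}{750}+\Big(\frac{1+2s}{3}+0.088\Big)y-(0.868+s)y^2 .
\]
Maximizing over $y$,
\[
4H_2\le0.059+\frac{(0.422+2s/3)^2}{0.868+s}.
\]
The right side is convex in $s$. It is less than $0.265$ at $s=0$ and less than $0.423$ at $s=\frac38$. At both endpoints it is below $\Lambda_2=0.265+0.43s$, and hence it is below $\Lambda_2$ in between.

The cases $j=1$ and $j=3$ are symmetric. For $j=1$ we have $w_-=1$, $w_+=\frac13$ and $m=2y-p$, so
\begin{align*}
H_1&=0.0295+\frac{1+2s}{3}\,y+(1-s)y^2+\frac{31}{300}m-\frac{269}{300}m^2+0.044p-1.868p^2\\
&=0.0295+\Big(0.54+\frac{2s}{3}\Big)y-\Big(\frac{194}{75}+s\Big)y^2+\frac{(5380y-89)p-4147p^2}{1500}.
\end{align*}
The maximum of the last term over $p$ is
\[
\frac{(5380y-89)^2}{6000\cdot4147}=(1.16326\ldots)\,y^2-(0.03848\ldots)\,y+0.00031\ldots
\]
Thus $H_1\le A_0+(A_1+2s/3)y-(A_2+s)y^2$, with constants $A_0<0.03$, $0<A_1<0.502$ and $A_2>1.42$. Maximizing over $y$,
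\[
4H_1\le0.12+\frac{(0.502+2s/3)^2}{1.42+s}.
\]
Again the right side is convex in $s$. It is less than $0.298$ at $s=0$ and less than $0.436$ at $s=\frac38$, so it is below $\Lambda_1=0.298+0.37s$.
\end{proof}

\begin{lem}\label{lem:A2}
With $T$ as in \eqref{eq:T}, we have $\frac43\gamma-\Lambda_j-a_jT\ge0.006$ for $j=1,2,3$.
\end{lem}

\begin{proof}
Substituting the values of $\kappa$ and $\rho_\pm$,
\[
T=\frac{36(1-s)}{(12+5s)^2}\Big(\frac{12+5s}{17}+\frac{20s}{9+11s}\Big)
=\frac{36}{17}\cdot\frac{108+409s-462s^2-55s^3}{D},
\]
where $D=1296+2664s+1545s^2+275s^3$. We claim that
\begin{equation}\label{eq:Tbound}
T\le0.178+0.25s-0.5s^2 .
\end{equation}
Indeed, expanding, rounding the coefficients down and then using $s\le\frac38$,
\begin{align*}
(0.178+0.25s-0.5s^2-T)D&\ge1.98-68s+1271s^2-781s^3-704s^4-138s^5\\
&\ge1.98-68s+871s^2,
\end{align*}
which is positive because $68^2<4\cdot1.98\cdot871$.

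Next,
\[
\frac{4\gamma}{3}=\frac23+\frac{17s/18}{1+5s/12}\ge0.6666+0.944s-0.394s^2 .
\]
Multiplying \eqref{eq:Tbound} by $a_j$ and dropping the negative cubic term gives
\begin{align*}
\Lambda_1+a_1T=\Lambda_3+a_3T&\le0.6558+1.017s-0.802s^2,\\
\Lambda_2+a_2T&\le0.6428+1.105s-0.858s^2 .
\end{align*}
So $\frac43\gamma-\Lambda_j-a_jT$ is at least $0.010-0.073s+0.40s^2$ for $j=1,3$, and at least $0.023-0.161s+0.46s^2$ for $j=2$. The minima of these two quadratics over $\R$ are $0.0066\ldots$ and $0.0089\ldots$, respectively.
\end{proof}

\end{document}
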